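# Counting rule of Nambu-Goldstone modes on domain walls and vortices in infinite systems: filtered Gram matrix approach

Claude

*Autonomous unpublished manuscript*

## Abstract

The rule of Takahashi and Nitta counts type-II Nambu-Goldstone modes (NGMs) as half the rank of a Gram matrix of zero modes. For a defect in an infinite condensate their perturbation theory diverges, and dispersion relations have been obtained model by model. We prove a counting rule for stable defects in infinite multicomponent Gross-Pitaevskii systems. The zero modes are filtered by their tails, and the ranks of the resulting blocks of the Gram matrix give the number of branches of each type. All leading coefficients are also determined. On a planar wall, away from the bulk thresholds, the only exponents are $2$, $3/2$, $4/3$ and $1$. The exponent $4/3$ belongs to a resonance that radiates bulk type-II modes, and a single such branch has the universal ratio $\operatorname{Im}\epsilon/\operatorname{Re}\epsilon\to-1/\sqrt3$. On a vortex line with Abelian bulk symmetry breaking, every sublinear branch behaves as $k^2$, $k^2\sqrt\Lambda$, $k^2\Lambda$ or $k/\sqrt\Lambda$, where $\Lambda=\log(1/k)$. Exactly solvable walls realize the $k^{4/3}$ mode and show that half the total rank can overcount the sublinear branches.

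## 1. Introduction

The low-energy physics of an ordered medium is governed by its Nambu-Goldstone modes (NGMs). Without Lorentz invariance, two broken symmetries can combine into one mode with quadratic (type-II) dispersion, in place of two modes with linear (type-I) dispersion. For uniform systems the counting problem was raised by Nielsen and Chadha [1] and solved in terms of commutators of broken charges [2–4].

Takahashi and Nitta [5] recast the rule in Bogoliubov theory. If $P$ is the Gram matrix of zero modes with respect to the indefinite $\sigma$-inner product, their result is

$$n_{\rm II}=\tfrac12\operatorname{rank}P. \tag{1.1}$$

It includes zero modes without a symmetry origin [5,6]. They also applied it to a vortex and to a domain wall in finite containers. There the quadratic coefficients diverge with the system size.

In infinite systems these two modes are known to behave as $k^2\log(1/k)$ [7] and $k^{3/2}$ [8,9]. Takahashi, Kobayashi and Nitta [10] derived the finite-size crossover in both examples and attributed the non-integer laws to non-normalizable zero modes. Normalizable zero modes, as on walls in anisotropic magnets, give integer laws [11,12]. Watanabe and Murayama [13] explained the exponent $3/2$ by integrating out bulk phonons. They noted that the usual counting rule can then fail, and asked for an interface whose bulk modes are softer than phonons. A recent algebraic rule for spacetime symmetries [14] excludes the central extensions produced by defects. To our knowledge, none of this literature gives the possible dispersion laws of a general defect or their multiplicities.

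In this paper we prove such a rule. Let $Z$ be the space of zero modes that do not grow at infinity. We filter it as

$$Z_0\subset Z_1\subset Z_2=Z,$$

where $Z_0$ consists of the normalizable zero modes.

- For a wall, $Z_1$ consists of the zero modes whose tails contain only type-I bulk directions.
- For a vortex, $Z_1$ consists of the zero modes with no constant phase shift at infinity.

Let $p_a$ be the rank of $P$ on $Z_0\times Z_a$, and define $s$ by

$$\tfrac12\operatorname{rank}P|_{Z_1}=p_1-\tfrac12p_0+s. \tag{1.2}$$

With $\Lambda=\log(1/k)$, the branches with $\epsilon/k\to0$ are counted as follows.

| Number of branches | Domain wall | Vortex line |
|---|---|---|
| $p_0/2$ | $k^2$ | $k^2$ |
| $p_1-p_0$ | $k^{3/2}$ | $k^2\sqrt\Lambda$ |
| $p_2-p_1$ | $k^{4/3}$ (resonance) | $k/\sqrt\Lambda$ |
| $s$ | no sublinear branch | $k^2\Lambda$ |

Theorems 4.2 and 6.2 give the precise statements and the coefficients. For walls we also determine the linear branches. The known ripplon and Kelvin laws occupy two entries of the table and serve as checks.

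The exponent $4/3$ arises in the situation proposed in Ref. [13]. Its closest analog is Lucassen's wave on a film over a viscous liquid [15], which has the same exponent and phase. Here the system is Hamiltonian, and the damping is radiative.

Section 2 defines the problem, and Sec. 3 supplies the linear algebra. Section 4 derives the rule for walls, which Sec. 5 illustrates. Vortex lines are treated in Sec. 6, and Sec. 7 contains a summary and the limitations. The analytic estimates are proved in Appendices A and B.

## 2. Setup of the problem

### 2.1. Bogoliubov equation for a defect

Consider the energy density $\sum_{i=1}^N|\nabla\psi_i|^2/2m_i+F(\psi^*,\psi)$, with $F$ real and smooth. We absorb $(2m_i)^{-1/2}$ into $\psi_i$. Let $\psi$ be a bounded stationary solution depending only on $z\in\mathbb R$ (a wall) or on $x\in\mathbb R^2$ (a line).

A small oscillation of $(\psi,\psi^*)$ with frequency $\epsilon$ and wavenumber $k>0$ along the defect obeys

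$$Aw:=(L+k^2-\epsilon\sigma)w=0,\qquad L=-\nabla_\perp^2+V. \tag{2.1}$$

Here $V$ is the hermitian $2N\times2N$ Hessian of $F$, and

$$\sigma=\operatorname{diag}(2m_1,\dots,2m_N,-2m_1,\dots,-2m_N).$$

For $2m_i=1$, $L$ is the operator $\sigma H_0$ of Ref. [5]. As in that work, we assume stability in the form $L\ge0$.

We use the forms

$$G(u,v)=\langle u,v\rangle=\int u^\dagger v,\qquad P(u,v)=\langle u,\sigma v\rangle .$$

A normalizable solution of Eq. (2.1) has real $\epsilon$, because

$$\epsilon P(w,w)=\langle w,(L+k^2)w\rangle>0. \tag{2.2}$$

The conjugation $\mathcal C(w_1,w_2)=(w_2^*,w_1^*)$ commutes with $L$ and anticommutes with $\sigma$. It sends $\epsilon$ to $-\epsilon^*$, so we count branches with $\operatorname{Re}\epsilon>0$.

### 2.2. Bulk channels of a wall

For a wall we assume

$$V(z)-V_\pm=O(e^{-\gamma|z|})\quad(z\to\pm\infty),\qquad\gamma>0. \tag{2.3}$$

Stability implies $V_\pm\ge0$.

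By Rellich's theorem [16], the eigenvalues $\lambda_j(\epsilon)$ and eigenvectors $e_j(\epsilon)$ of $V_\pm-\epsilon\sigma$ can be chosen analytic near $\epsilon=0$, with the eigenvectors orthonormal for real $\epsilon$. We call those with $\lambda_j(0)=0$ *channels*, and label the channels of both sides by $j=1,\dots,J$. We write $e_j=e_j(0)$, and $V_j$ for the limit of $V$ on the side of channel $j$.

Put $\mu_j=-\lambda_j'(0)$. Differentiating the eigenvalue equation gives $V_je_j'=(\sigma-\mu_j)e_j$. Hence $e_i^\dagger\sigma e_j=\mu_j\delta_{ij}$ for channels on the same side. There are two cases.

- A *magnon channel* has $\mu_j\ne0$ and $\lambda_j=-\mu_j\epsilon+O(\epsilon^2)$.
- A *sound channel* has $\mu_j=0$. A second differentiation gives $\lambda_j=-\epsilon^2/c_j^2+O(\epsilon^3)$, where $c_j^{-2}=e_j'^\dagger V_je_j'$. This is positive because $V_je_j'=\sigma e_j\ne0$.

The equations $k^2+\lambda_j(\epsilon)=0$ reproduce the bulk type-II and type-I modes of Ref. [5]. Their leading positive frequencies are the *thresholds* $t_j=k^2/\mu_j$ (for $\mu_j>0$) and $t_j=c_jk$.

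### 2.3. Filtration of the zero modes of a wall

Fix $\beta>0$ such that $2\beta<\gamma$ and $4\beta^2$ is smaller than every positive eigenvalue of $V_\pm$. Let $Z$ be the space of bounded solutions of $Lu=0$.

Solving $(-\partial_z^2+V_\pm)u=(V_\pm-V)u$ in an eigenbasis of $V_\pm$ shows that each $u\in Z$ has limits $u_\pm\in\ker V_\pm$. The differences $u-u_\pm$ and their first two derivatives are $O(e^{-2\beta|z|})$.

Let $u_j$ be the limit on the side of channel $j$, and put $\alpha_j(u)=e_j^\dagger u_j$. Then $Z_0$ is the subspace where all $\alpha_j$ vanish, and $Z_1$ is the subspace where the magnon amplitudes vanish. The integral $P(u,v)$ converges whenever one argument lies in $Z_1$.

On $Z_1/Z_0$ and $Z/Z_1$, respectively, define

$$B(u,v)=\sum_{\rm sound}\alpha_j(u)^*\alpha_j(v),\qquad
M(u,v)=\sum_{\rm magnon}|\mu_j|^{1/2}e^{-\frac{i\pi}4\operatorname{sgn}\mu_j}\alpha_j(u)^*\alpha_j(v). \tag{2.4}$$

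The form $B$ is positive-definite. For $u\notin Z_1$ we have $M(u,u)\ne0$ and $|\arg M(u,u)|\le\pi/4$. Since $\mathcal C$ reverses the signs of the $\mu_j$, the form $M$ is real on $\mathcal C$-invariant vectors.

## 3. Mathematics of filtered Gram matrices

This section applies to both walls and vortices. It uses only the following properties: $G>0$ on $Z_0$, $B>0$ on $Z_1/Z_0$, and $\operatorname{Re}M>0$ on $Z/Z_1$. In a basis of $\mathcal C$-invariant vectors, these three forms are real, while $P$ is imaginary and antisymmetric.

Put $R_a=\{u\in Z_0:P(u,Z_a)=0\}$, which has codimension $p_a$ in $Z_0$. Define $G$-orthogonal decompositions by

$$Z_0=X\oplus R_0,\qquad R_0=Y\oplus R_1,\qquad R_1=U\oplus R,\qquad R=R_2 .$$

Since $P$ is nondegenerate on $X$, we can choose $\mathcal C$-invariant complements such that

$$Z_1=Z_0\oplus\Phi,\qquad P(X,\Phi)=0,\qquad Z=Z_1\oplus\Theta .$$

Finally, set

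$$S=\{\phi\in\Phi:P(Y,\phi)=0\},\qquad Q_Y=P_{Y\Phi}B^{-1}P_{\Phi Y},\qquad Q_U=P_{U\Theta}M^{-1}P_{\Theta U}.$$

**Definition 3.1.** The *coefficient lists*, counted with algebraic multiplicity, are:

- $q^X$, the positive eigenvalues of $G^{-1}P$ on $X$;
- $q^Y$, the eigenvalues of $G^{-1}Q_Y$ on $Y$;
- $q^U$, the eigenvalues of $G^{-1}Q_U$ on $U$;
- $q^S$, the positive eigenvalues of $(B|_S)^{-1}P|_S$.

**Proposition 3.2.**

(i) These lists have $p_0/2$, $p_1-p_0$, $p_2-p_1$ and $s$ members, respectively.

(ii) The members of $q^Y$ are positive. If $|\arg M(u,u)|\le\theta_0<\pi/2$, then the members of $q^U$ are nonzero and satisfy $|\arg q|\le\theta_0$.

(iii) The list $q^U$ is invariant under complex conjugation.

*Proof.* An imaginary antisymmetric matrix has equally many positive and negative eigenvalues. This gives the length of $q^X$.

By construction $P_{\Phi Y}$ and $P_{\Theta U}$ are injective. Write $\Phi=\Phi'\oplus S$, so that $P_{Y\Phi'}$ is invertible. Block elimination gives

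$$\operatorname{rank}P|_{Z_1}=p_0+2\dim Y+\operatorname{rank}P|_S .$$

Comparison with Eq. (1.2) proves (i).

For $0\ne u\in U$, the vector $y=M^{-1}P_{\Theta U}u$ is nonzero and $Q_U(u,u)=M(y,y)^*$. Applying this to an eigenvector proves (ii) for $U$. The same argument applies to $Y$. Statement (iii) holds because $G^{-1}Q_U$ is real. ∎

## 4. Derivation of dispersion relations on domain walls

### 4.1. Modes and the counting rule

A wall mode can lie in the bulk continuum, so we must include resonances. Fix $\theta\in(\pi/3,\pi/2)$ and a small $\eta>0$. For small $\epsilon_0$, let

$$\Omega_k=\{\epsilon:\ |\arg\epsilon|<\theta,\ \ 0<\operatorname{Re}\epsilon<\epsilon_0,\ \ |\operatorname{Re}\epsilon-t_j|>\eta t_j\text{ for every threshold}\}.$$

The removed strips contain the bulk branch points. We use the scales

$$\delta=k^2+|\epsilon|,\qquad\ell=k+|\epsilon|,\qquad h=\sqrt\delta,\qquad\delta\lesssim\ell\lesssim h .$$

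On $\Omega_k$, the modulus of $k^2+\lambda_j$ is comparable to $\ell^2$ for sound and to $h^2$ for magnons. For $\operatorname{Im}\epsilon>0$ this quantity avoids $(-\infty,0]$, by the argument of Eq. (2.2) applied to $V_\pm$.

On each component of $\Omega_k$ we can therefore define an analytic root $\kappa_j=\sqrt{k^2+\lambda_j}$ by requiring $\operatorname{Re}\kappa_j>0$ for $\operatorname{Im}\epsilon>0$. With the same convention for the roots,

$$\kappa_j=(1+O(\epsilon))\times\begin{cases}\sqrt{k^2-\epsilon^2/c_j^2}&\text{(sound)},\\ \sqrt{k^2-\mu_j\epsilon}&\text{(magnon)}.\end{cases} \tag{4.1}$$

Let $\chi_j$ be a smooth cutoff supported in $|z|\ge1$ on the side of channel $j$, and equal to one there for $|z|\ge2$. Let $H^2_\beta$ and $L^2_\beta$ denote the spaces weighted by $e^{\beta|z|}$.

**Definition 4.1.** A *mode* at $\epsilon\in\Omega_k$ is a nonzero solution of Eq. (2.1) of the form

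$$w=w_c+\sum_j\alpha_j\chi_je^{-\kappa_j|z|}e_j(\epsilon),\qquad w_c\in H^2_\beta. \tag{4.2}$$

Where all $\operatorname{Re}\kappa_j>0$, the argument of Sec. 2.3 shows that the modes are exactly the normalizable eigenfunctions. Elsewhere Eq. (4.2) is the outgoing-wave condition, continued from the upper half-plane. Multiplicity means the order of the zero of $\det D$ in Proposition 4.4 below. For a normalizable eigenfunction with all $\operatorname{Re}\kappa_j>0$, it equals the dimension of the eigenspace.

Two more objects describe the linear branches. First, for $v\in R$ the equation $L\hat v=\sigma v$ has a bounded solution, and

$$\Pi(u,v)=\langle u,\sigma\hat v\rangle$$

is a positive-definite hermitian form on $R$ (Appendix A). Let $q^R$ list the eigenvalues of $G^{-1}\Pi$.

Second, for $\operatorname{Re}\zeta>0$ with $\operatorname{Re}\zeta\ne c_j$, define

$$\Delta(\zeta)=\det\Big[\sum_{\rm sound}\sqrt{1-\zeta^2/c_j^2}\;\alpha_j^*\alpha_j-\zeta P\Big]_S . \tag{4.3}$$

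An empty determinant equals one. For $\operatorname{Im}\zeta>0$, each $\zeta^{-1}\sqrt{1-\zeta^2/c_j^2}$ has negative imaginary part, so $\Delta\ne0$ there. Thus $\Delta$ is a nonzero algebraic function on each vertical strip and has finitely many zeros.

**Theorem 4.2.** Assume $L\ge0$ and Eq. (2.3). Consider the following frequencies, with principal powers understood.

| Frequency | Parameter | Number |
|---|---|---|
| $q^{-1}k^2$ | $q\in q^X$ | $p_0/2$ |
| $q^{-1/2}k^{3/2}$ | $q\in q^Y$ | $p_1-p_0$ |
| $e^{-i\pi/6}q^{-2/3}k^{4/3}$ | $q\in q^U$ | $p_2-p_1$ |
| $q^{-1/2}k$ | $q\in q^R$ | $\dim Z_0-p_2$ |
| $\zeta k$ | $\Delta(\zeta)=0$ | number of zeros of $\Delta$ |

Choose $\theta$ and $\eta$ so that none of them lies on $\partial\Omega_k$ for small $k$. This excludes finitely many values of each.

Then there are $\epsilon_0,k_0>0$ such that, for $k<k_0$, the modes in $\Omega_k$ correspond one-to-one, with multiplicity, to the listed frequencies that lie in $\Omega_k$. The ratio of corresponding frequencies tends to one as $k\to0$.

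The two fractional families always lie in $\Omega_k$ for small $k$. Members of the first and fourth rows do so for small $\eta$, unless they coincide with a threshold. Writing $n_\nu$ for the numbers in the first four rows, we obtain the sum rule

$$2n_2+n_{3/2}+n_{4/3}+n_1=\dim Z_0 .$$

**Corollary 4.3.**

(i) Every $k^{4/3}$ coefficient has its argument in $[-\pi/3,0]$. If $p_2-p_1$ is odd, at least one branch satisfies $\operatorname{Im}\epsilon/\operatorname{Re}\epsilon\to-1/\sqrt3$.

(ii) Suppose there is no magnon channel. For some $c>0$ and all small $k$, the number of eigenvalues in $(0,ck)$ is exactly

$$p_1-\tfrac12p_0=\tfrac12\operatorname{rank}P-s. \tag{4.4}$$

(iii) If all sound speeds equal $c_1$, then $\Delta$ has exactly $s$ zeros, namely $\zeta=(q^2+c_1^{-2})^{-1/2}$ with $q\in q^S$.

*Proof.* Part (i) follows from Proposition 3.2 with $\theta_0=\pi/4$. For (ii), take $c$ below all sound speeds and the real parts of all listed linear coefficients. All $\operatorname{Re}\kappa_j$ are then positive, so the modes are normalizable and have real frequencies. For (iii), diagonalize $P|_S$ relative to $B$ in Eq. (4.3). ∎

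### 4.2. Reduction to the zero modes

Put $(\tau_0,\tau_1,\tau_2)=(\delta,\ell,h)$ and $K(u,v)=\sum_j\kappa_j\alpha_j(u)^*\alpha_j(v)$.

**Proposition 4.4.** For small $\epsilon_0$ and $k$ there is a sesquilinear form $D$ on $Z$, analytic in $\epsilon\in\Omega_k$, whose kernel is isomorphic to the space of modes. Uniformly on $\Omega_k$:

(a) $D=k^2G-\epsilon P+O(\tau_a\tau_b)$ on $Z_a\times Z_b$, if $a=0$ or $b=0$;

(b) $D=K-\epsilon P+O(\ell^2)$ on $Z_1\times Z_1$;

(c) $D=K+O(\delta)$ on $Z\times Z$;

(d) $D=k^2G-\epsilon^2\Pi+O(h\ell^2)$ on $R\times R$.

Appendix A contains the proof.

### 4.3. Block-diagonalization for small $k$

*Proof of Theorem 4.2.*

**Step 1: normalization.** Assign the weights

$$d_X=\delta,\quad d_Y=k^2+\frac{|\epsilon|^2}\ell,\quad d_U=k^2+\frac{|\epsilon|^2}h,\quad d_R=\ell^2,\quad d_\Phi=\ell,\quad d_\Theta=h .$$

Divide each block $D_{II'}$ by $\sqrt{d_Id_{I'}}$. We have $d_R\lesssim d_U\lesssim d_Y\lesssim d_X$ and $\delta^2=o(d_U)$.

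After normalization, the following terms tend to zero as $(\epsilon,k)\to0$.

- The errors on $Z_0\times Z_0$ are $O(h)$ in the $RR$ block and $O(\delta/\sqrt{d_U})$ elsewhere.
- Between $Z_0$ and $\Phi$, the term $k^2G$ and the error are $O(\ell^{1/2})$. Between $Z_0$ and $\Theta$ they are $O(h^{1/2})$.
- The errors on $\Phi\oplus\Theta$ are $O(h^{1/2})$. So is the term $\epsilon P$ between $X$ and $\Theta$.
- The term $\epsilon P$ between $Y$ and $\Theta$ has square $O(|\epsilon|^2/hd_Y)$. For $|\epsilon|\le k^{5/3}$ this is $O(|\epsilon|^{3/2}/k^2)=O(k^{1/2})$. Otherwise it is $O(\ell/h)=O(k^{1/6}+|\epsilon|^{1/2})$.

By the orthogonality relations of Sec. 3, what remains is

$$(k^2G-\epsilon P)_X\ \oplus\ (k^2G-\epsilon^2\Pi)_R\ \oplus\
\begin{pmatrix}k^2G&-\epsilon P&0&0\\-\epsilon P&K-\epsilon P&K&0\\0&K&K&-\epsilon P\\0&0&-\epsilon P&k^2G\end{pmatrix}. \tag{4.5}$$

The last matrix acts on $Y\oplus\Phi\oplus\Theta\oplus U$. Only sound channels contribute to a block of $K$ involving $\Phi$, so such a block is $O(\ell)$. All normalized entries are therefore bounded.

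Take any sequence $(\epsilon,k)\to0$ with $\epsilon\in\Omega_k$. Pass to a subsequence on which $\epsilon/|\epsilon|$ converges and each $\epsilon/k^\nu$, for $\nu=2,\frac32,\frac43,1$, has a finite or infinite limit. We determine when the limit of the normalized matrix is singular.

**Step 2: the case $\epsilon/k^2\to\zeta$ finite.** The couplings $Y\Phi$ and $U\Theta$ vanish in the limit. The blocks $Y,U,R$ tend to $G$. Up to positive weights, the block $\Phi\oplus\Theta$ tends to

$$\sum_j\sqrt{1-\mu_j\zeta}\;\alpha_j^*\alpha_j . \tag{4.6}$$

We claim that these roots lie in one open half-plane bounded by a line through the origin. For $\operatorname{Im}\zeta>0$ their real parts are positive. For real $\zeta$ their arguments are $0$ or $-\pi/2$.

For $\operatorname{Im}\zeta<0$, the argument of the principal root lies in $(-\pi/2,\pi/2)$ and increases strictly with $\mu_j$. Continuation subtracts $\pi$ precisely when $\mu_j\operatorname{Re}\zeta>1$, that is, from the largest arguments. The resulting arguments span an interval shorter than $\pi$. This proves the claim.

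The amplitudes $\alpha_j$ have no common kernel on $\Phi\oplus\Theta$, so the form (4.6) is nondegenerate. Hence the limit is singular exactly when $\det(G-\zeta P)_X=0$. This gives the first row.

**Step 3: the case $\epsilon/k^2\to\infty$.** Now $\ell/h\to0$, so $\Phi$ and $\Theta$ decouple. The $X$ block tends to a nonzero multiple of $P|_X$ and is invertible. Three blocks remain.

*The block $U\oplus\Theta$.* Equations (2.4) and (4.1) give

$$K_{\Theta\Theta}=e^{-i\pi/4}\epsilon^{1/2}(M+o(1)).$$

Eliminating $\Theta$ leaves

$$d_U^{-1}\big(k^2G-e^{i\pi/4}\epsilon^{3/2}Q_U\big)+o(1).$$

Both $G$ and $Q_U$ are invertible, and $\epsilon\mapsto\epsilon^{3/2}$ is injective in the sector. The limit is thus singular exactly when $\epsilon/k^{4/3}\to e^{-i\pi/6}q^{-2/3}$ with $q\in q^U$. This gives the third row.

*The block $Y\oplus\Phi$.* If $\epsilon/k\to0$, then $(K-\epsilon P)_{\Phi\Phi}=k(B+o(1))$. Eliminating $\Phi$ leaves

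$$d_Y^{-1}\big(k^2G-k^{-1}\epsilon^2Q_Y\big)+o(1),$$

which gives the second row.

If $\epsilon/k$ has a nonzero or infinite limit, the normalized $YY$ entry vanishes. Eliminating $Y\oplus\Phi'$ as in Proposition 3.2 reduces the determinant, up to a nonzero factor, to the limit of $\det(K/\epsilon-P)_S$. A finite limit of $\epsilon/k$ gives the fifth row. For an infinite limit the matrix is

$$-i\sum_{\rm sound}c_j^{-1}\alpha_j^*\alpha_j-P .$$

Its imaginary part is negative-definite, so it is invertible.

*The block $R$.* Since $G$ and $\Pi$ are positive-definite, this gives exactly the fourth row.

**Step 4: existence and multiplicity.** By Steps 2 and 3, for small $\epsilon_0$ and $k$ there are no modes outside fixed small relative neighborhoods of the listed frequencies. Otherwise a sequence of such modes would have an invertible limit matrix.

Inside such a neighborhood, write $\epsilon=\zeta k^\nu$ and freeze the weights at $|\epsilon|=k^\nu$. The normalized determinant is then analytic in $\zeta$. It converges locally uniformly to a nonvanishing analytic factor times the determinants found above at that scale. Hurwitz's theorem gives the existence, multiplicity and asymptotics of each branch. ∎

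## 5. Examples of domain walls

The $\sigma$-inner product of the translational zero mode with an internal-symmetry zero mode is the jump of the corresponding charge density across the wall.

As a check, consider a binary mixture with $2m_i=1$, bulk densities $\varrho_1,\varrho_2$ and $T_0=\int|\psi'|^2dz$. The translation has $G=2T_0$, and the two phase modes have $B=2\varrho_i$ and $|P|=\varrho_i$. These data give $Q_Y=(\varrho_1+\varrho_2)/2$ and $\epsilon^2\simeq4T_0k^3/(\varrho_1+\varrho_2)$, in agreement with Ref. [10].

### 5.1. An exactly solvable wall

Set $2m_i=1$. Group the real components of $\psi$ into $\mathbf a,\mathbf b\in\mathbb R^n$, and take

$$F=(|\mathbf a|^2+|\mathbf b|^2-1)^2+4|\mathbf a|^2|\mathbf b|^2+\lambda(\mathbf a\cdot\mathbf b)^2,\qquad\lambda>0. \tag{5.1}$$

For orthonormal $\hat a,\hat b$, a stationary solution is

$$\mathbf a=f_+\hat a,\qquad\mathbf b=f_-\hat b,\qquad f_\pm=\tfrac12(1\pm\tanh z).$$

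The profile is that of Ref. [17], and it satisfies Eq. (2.3).

Write $\delta\mathbf a=x_+\hat a+f_+\xi_+$ and $\delta\mathbf b=x_-\hat b+f_-\xi_-$, with $\xi_+\perp\hat a$ and $\xi_-\perp\hat b$. The potentials for $x_++x_-$ and $x_+-x_-$ are $4$ and $4-6\operatorname{sech}^2z$. Apart from the $\lambda$ term, those for the transverse components are $f_\pm''/f_\pm$. The second-order energy is therefore

$$\begin{aligned}\int dz\Big\{&\tfrac12(x_+'+x_-')^2+2(x_++x_-)^2+\tfrac12\big[(\partial_z+2\tanh z)(x_+-x_-)\big]^2\\&+f_+^2|\xi_+'|^2+f_-^2|\xi_-'|^2+\lambda f_+^2f_-^2(\hat b\cdot\xi_++\hat a\cdot\xi_-)^2\Big\}.\end{aligned}$$

This proves $L\ge0$.

A bounded zero mode cut off at distance $\rho$ has energy $O(1/\rho)$, so it makes every square vanish. Thus $Z$ is spanned by the translation $u_t$ and the modes with constant $\xi_\pm$ satisfying

$$\hat b\cdot\xi_++\hat a\cdot\xi_-=0. \tag{5.2}$$

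Only $u_t$ is normalizable, and $G(u_t,u_t)=4/3$. For real perturbations, $P(u,v)=2i\int\operatorname{Im}(\delta\psi_u^\dagger\delta\psi_v)\,dz$.

### 5.2. Two spin-1/2 condensates: the exponent 4/3

Take $n=4$ and $\psi=(\mathbf a,\mathbf b)$ with $\mathbf a,\mathbf b\in\mathbb C^2$, so that $\mathbf a\cdot\mathbf b=\operatorname{Re}\mathbf a^\dagger\mathbf b$. This is a $U(2)$-symmetric mixture with two-body interactions, including pair exchange. Choose $\hat a^\dagger\hat b=i\cos(\vartheta/2)$, where $\vartheta$ is the angle between the two bulk magnetizations.

Choose unit spinors $\hat a_\perp,\hat b_\perp$, complex-orthogonal to $\hat a,\hat b$ respectively, with $\hat b^\dagger\hat a_\perp=\hat a^\dagger\hat b_\perp=\sin(\vartheta/2)$. Write

$$\xi_+=i\varphi_+\hat a+\omega_+\hat a_\perp,\qquad\xi_-=i\varphi_-\hat b+\omega_-\hat b_\perp .$$

The real numbers $\varphi_\pm$ describe sound channels. The numbers $\omega_\pm$ and $\omega_\pm^*$ are magnon amplitudes with $\mu=1$ and $\mu=-1$. The constraint (5.2) and the pairing with $u_t$ become

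$$\cos\tfrac\vartheta2\,(\varphi_+-\varphi_-)+\sin\tfrac\vartheta2\,\operatorname{Re}(\omega_++\omega_-)=0,\qquad P(u_t,v)=i(\varphi_+-\varphi_-).$$

For $0<\vartheta<\pi$, the pairing equals $-i\tan(\vartheta/2)\operatorname{Re}(\omega_++\omega_-)$. It vanishes on $Z_1$ but not on $Z$, so $(p_0,p_1,p_2)=(0,0,1)$.

On each side, in the coordinates $(\operatorname{Re}\omega,\operatorname{Im}\omega)$,

$$M=\sqrt2\begin{pmatrix}1&1\\-1&1\end{pmatrix}.$$

Hence $Q_U=\tan^2(\vartheta/2)/\sqrt2$, and Theorem 4.2 gives

$$\epsilon=e^{-i\pi/6}\Big(\frac{4\sqrt2}3\cot^2\frac\vartheta2\Big)^{2/3}k^{4/3}\,(1+o(1)). \tag{5.3}$$

The endpoints realize two other rows. At $\vartheta=\pi$ the phases are unconstrained, so $p_1=1$ and $\epsilon\simeq(2/\sqrt3)k^{3/2}$. At $\vartheta=0$ all $p_a$ vanish, and $u_t$ belongs to the linear row $R$.

In this model $\vartheta$ is an accidental modulus, but Eq. (5.3) does not depend on that. Add a positive multiple of

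$$\big(|\mathbf a^\dagger\mathbf b|^2-\cos^2\tfrac\vartheta2\,|\mathbf a|^2|\mathbf b|^2\big)^2$$

to $F$. This preserves the solution, its stability and $V_\pm$, and imposes $\operatorname{Im}\omega_+=\operatorname{Im}\omega_-$. All remaining zero modes come from translation and $U(2)$. The vector $M^{-1}P_{\Theta U}u_t$ already obeys the new constraint, so Eq. (5.3) is unchanged.

### 5.3. A magnetized wall between nonmagnetic phases

Take $n=3$ and $\psi=\mathbf a+i\mathbf b\in\mathbb C^3$. The model has spin-1 rotation symmetry. It does not conserve particle number, which the general model of Ref. [5] does not require.

Both bulks have only sound channels. For each of them $V_j\sigma e_j=4\sigma e_j$, so $c_j=2$. With $\hat c=\hat a\times\hat b$, the rotational zero modes are

$$\delta\psi_1=f_+\hat c,\qquad\delta\psi_2=if_-\hat c,\qquad\delta\psi_3=f_+\hat b-if_-\hat a .$$

On these modes $B=\operatorname{diag}(2,2,4)$. The only nonzero entries of $P$ on $Z$ are

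$$P_{12}=-P_{21}=2i\int f_+f_-\,dz=i .$$

Thus $\frac12\operatorname{rank}P=1$, but $p_0=p_1=0$. By Corollary 4.3(ii) there is no sublinear branch. Since $q^S=\{1/2\}$, part (iii) shows that the pair produces a bound mode with $\epsilon\simeq\sqrt2\,k$.

Equation (1.1) therefore does not survive the infinite-volume limit, even as a count of all sublinear branches. The correction in Eq. (4.4) is necessary.

## 6. The case of vortex lines

### 6.1. Zero modes

Let $r=|x|$. Besides $L\ge0$, we assume the following.

**(V1)** $F$ is invariant under a torus with commuting hermitian generators $T_1,\dots,T_J$, which commute with the mass matrix. At a critical point $\psi_\infty$ of $F$, the Hessian is nonnegative, and the vectors $(T_j\psi_\infty,-T_j^*\psi_\infty^*)$ form a basis of its kernel.

**(V2)** $|\nabla\psi|=O(r^{-1})$, and the distance from $\psi(x)$ to the torus orbit of $\psi_\infty$ is $O(r^{-2})$.

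Axial symmetry is not assumed, and the core may break further non-Abelian symmetries.

Let $\Gamma(x)$ be the matrix with columns $(T_j\psi,-T_j^*\psi^*)$. After a real change of basis of the generators,

$$L\Gamma=0,\qquad\Gamma^\dagger\sigma\Gamma=0,\qquad\Gamma^\dagger\nabla\Gamma=(\nabla\Gamma^\dagger)\Gamma,\qquad\Gamma^\dagger\Gamma=1+O(r^{-2}). \tag{6.1}$$

The two middle identities follow from commutativity.

Let $\chi_0$ be a smooth cutoff that vanishes on a large disc and equals one near infinity. Decompose any $w$ as

$$w=\Gamma\varphi+\mathbf n,\qquad\varphi=\chi_0(\Gamma^\dagger\Gamma)^{-1}\Gamma^\dagger w .$$

The *energy space* $\mathcal H$ has the norm $\|w\|_{\mathcal H}^2=\|\nabla\varphi\|^2+\|\mathbf n\|_{H^1}^2$. Put $Z=\{u\in\mathcal H:Lu=0\}$.

**Proposition 6.1.** The space $Z$ is finite-dimensional. Each $u\in Z$ satisfies $r^{3/2}\mathbf n\in L^2$ and

$$\varphi-\varphi_\infty-\frac{\mathbf d\cdot x}{r^2}\in L^2(r>1)$$

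for constants $\varphi_\infty\in\mathbb C^J$ and $\mathbf d\in\mathbb C^J\otimes\mathbb C^2$.

This is proved in Appendix B. Define $Z_1$ by $\varphi_\infty=0$, and $Z_0$ by $\varphi_\infty=0$ and $\mathbf d=0$. The filtration is the analog of the classification into eigenfunctions, $p$-resonances and $s$-resonances for planar Schrödinger operators [18].

We apply Sec. 3 with $\Theta$ spanned by the columns of $\Gamma$, and with

$$B(u,v)=\pi\,\mathbf d(u)^\dagger\mathbf d(v),\qquad M(u,v)=2\pi\,\varphi_\infty(u)^\dagger\varphi_\infty(v).$$

All four coefficient lists are now positive.

### 6.2. Counting rule

**Theorem 6.2.** Assume $L\ge0$, (V1) and (V2). For some $c>0$ and all small $k$, the spectrum in $(0,ck)$ consists of exactly $p_2-\frac12p_0+s$ eigenvalues, counted with multiplicity. Up to factors $1+o(1)$, they are

$$\frac{k^2}q\ \ (q\in q^X),\qquad k^2\sqrt{\frac\Lambda q}\ \ (q\in q^Y),\qquad\frac{k^2\Lambda}q\ \ (q\in q^S),\qquad\frac k{\sqrt{q\Lambda}}\ \ (q\in q^U).$$

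As a check, the translations of a singly quantized scalar vortex with $2m=1$ and density $\varrho$ have $B=2\pi\varrho\,I$ and $P_{xy}=2\pi i\varrho$. These data give $q=1$, which is Pitaevskii's law [7].

The proof uses the form

$$W=k^2G\oplus k^2\Lambda B\oplus\Lambda^{-1}M\qquad\text{on }Z_0\oplus\Phi\oplus\Theta,$$

and the following reduction, also proved in Appendix B.

**Proposition 6.3.** There are $c_0,C>0$ such that, for small $k$ and $0<\epsilon\le c_0k$, the spectrum in $(0,\epsilon)$ consists of finitely many eigenvalues. Their number is the negative index of a hermitian form $D$ on $Z$ satisfying

$$\pm(D-W+\epsilon P)\le\big(o(1)+C\epsilon^2/k^2\big)W. \tag{6.2}$$

*Proof of Theorem 6.2.* We normalize blocks as in Sec. 4.3. Fix $\zeta>0$ different from all the coefficients in the theorem. On the first three scales, give $U,R,\Phi,\Theta$ the weights $k^2,k^2,k^2\Lambda,\Lambda^{-1}$. The block $U\oplus R\oplus\Theta$ then decouples and has the positive limit $G\oplus M$.

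*Scale $\epsilon=\zeta k^2$.* Give $X$ and $Y$ the weight $k^2$. The remaining limit is $(G-\zeta P)_X\oplus G_Y\oplus B$. Its index is

$$\#\{q\in q^X:q^{-1}<\zeta\}.$$

*Scale $\epsilon=\zeta k^2\sqrt\Lambda$.* Give $X$ the weight $k^2\sqrt\Lambda$ and $Y$ the weight $k^2$. The limit is

$$(-\zeta P)_X\oplus\begin{pmatrix}G&-\zeta P\\-\zeta P&B\end{pmatrix}_{Y\oplus\Phi}.$$

Its index is $p_0/2+\#\{q\in q^Y:q^{-1/2}<\zeta\}$.

*Scale $\epsilon=\zeta k^2\Lambda$.* Give $X$ and $Y$ the weight $k^2\Lambda$. The limit is

$$(-\zeta P)_X\oplus\begin{pmatrix}0&-\zeta P\\-\zeta P&B-\zeta P\end{pmatrix}_{Y\oplus\Phi}.$$

Eliminating $Y\oplus\Phi'$ shows that its index is $p_0/2+\dim Y+\#\{q\in q^S:q^{-1}<\zeta\}$.

*Scale $\epsilon=\zeta k/\sqrt\Lambda$.* Write $Z_1=U\oplus R\oplus N_0\oplus Z'$, where the first three summands form the kernel of $P|_{Z_1}$. Then $N_0\cap Z_0=0$, so $B>0$ on $N_0$. Give $N_0$ and $Z'$ the weights $k^2\Lambda$ and $k/\sqrt\Lambda$, keeping those of $U,R,\Theta$. The limit is

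$$(-\zeta P)_{Z'}\oplus B_{N_0}\oplus G_R\oplus\begin{pmatrix}G&-\zeta P\\-\zeta P&M\end{pmatrix}_{U\oplus\Theta}.$$

Its index is $\frac12\operatorname{rank}P|_{Z_1}+\#\{q\in q^U:q^{-1/2}<\zeta\}$.

All four limits are nondegenerate, so these are the eigenvalue counts for small $k$. The count for large $\zeta$ on one scale equals the count for small $\zeta$ on the next; the last matching uses Eq. (1.2). This locates the stated eigenvalues and excludes others between the scales.

It remains to bound the index at $\epsilon=ck$. For small $c$, Eq. (6.2) gives $D\ge W/2-\epsilon P$. Let $Z'_-$ be a maximal negative subspace of $P|_{Z'}$, and take

$$u=u_R+u_N+u'+u_\Theta\in R\oplus N_0\oplus Z'_-\oplus\Theta .$$

With constants $c',C'>0$ independent of $c$,

$$D(u,u)\ge c'\big(k^2|u_R|^2+k^2\Lambda|u_N|^2+\epsilon|u'|^2+\Lambda^{-1}|u_\Theta|^2\big)-C'k^2\Lambda|u'|^2-C'\epsilon(|u'|+|u_N|)|u_\Theta| .$$

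The right side is positive-definite if we first take $c$ small and then $k$ small. The index is therefore at most the codimension of this subspace, which is $\frac12\operatorname{rank}P|_{Z_1}+\dim U$. That many eigenvalues have already been found. ∎

## 7. Summary and discussions

### 7.1. Summary

For a defect in an infinite condensate, the counting procedure is as follows.

1. Find the zero modes, including accidental ones.
2. Sort them by their tails into $Z_0\subset Z_1\subset Z$.
3. Compute $p_0,p_1,p_2$ and $s$. These give the number of branches of each type.
4. Compute the lists of Definition 3.1. These give the leading coefficients.

The sublinear branches require only zero-energy data and the bulk dispersion coefficients. If every zero mode is normalizable, the procedure reduces to Eq. (1.1).

### 7.2. Discussions

All results concern the Bogoliubov equation of an energetically stable defect. Interactions between quasiparticles are not included.

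Theorem 4.2 does not resolve the thin strips around the bulk thresholds, where weakly bound bulk modes can occur. It also leaves out poles near the negative imaginary axis and poles on other sheets.

Theorem 6.2 requires Abelian symmetry breaking in the bulk, so it does not cover vortices in a phase with magnons. It gives the exact conditions for the laws $k^2\sqrt\Lambda$ and $k/\sqrt\Lambda$, but we have not constructed vortices that meet them.

## Appendix A. Proof of Proposition 4.4

We use the far-field/core decomposition of Pogan and Scheel [19].

**Fredholm property.** Let $\mathcal X=H^2_\beta\oplus\mathbb C^J$. For $y=(w_c,\alpha)\in\mathcal X$, denote the function (4.2) by $Ey$. Then

$$\mathcal Ty:=AEy=Aw_c+\sum_j\alpha_jg_j,\qquad g_j=\big([-\partial_z^2,\chi_j]+\chi_j(V-V_j)\big)e^{-\kappa_j|z|}e_j(\epsilon).$$

The last two expressions define an operator $\mathcal X\to L^2_\beta$ that is analytic near zero in the independent variables $(\epsilon,k^2,\kappa_1,\dots,\kappa_J)$. At zero we identify $y$ with $Ey$, and the operator is $\mathcal T_0=L$.

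A first-order differential system on the line with hyperbolic limits is Fredholm. Its index is the stable dimension at $+\infty$, plus the unstable dimension at $-\infty$, minus the size of the system [20]. Let $J_\pm$ be the numbers of channels on the two sides. After conjugation by the weight, this theorem shows that $L:H^2_\beta\to L^2_\beta$ has index

$$(2N-J_+)+(2N-J_-)-4N=-J .$$

Hence $\mathcal T_0$ has index zero and kernel $Z$. Integration by parts shows that its range is annihilated by $Z$. Comparing dimensions, the range is exactly $Z^\perp\subset L^2_\beta$.

**Definition of $D$.** Fix a closed complement $\mathcal X'$ of $Z$ in $\mathcal X$, and a complement $\mathcal N$ of $Z^\perp$ in $L^2_\beta$. For small parameters and $v\in Z$, a Neumann series gives a unique $y(v)\in v+\mathcal X'$ with $\mathcal Ty(v)\in\mathcal N$. Set

$$D(u,v)=\langle u,\mathcal Ty(v)\rangle .$$

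Then $D(\cdot,v)=0$ exactly when $\mathcal Ty(v)=0$, and every element of $\ker\mathcal T$ arises this way.

Each $g_j$ depends only on $\epsilon$ and its own $\kappa_j$. For $v\in Z_b$ we therefore have

$$\|\mathcal Tv\|=O(\tau_b),\qquad y(v)-v=O(\tau_b). \tag{A.1}$$

**Pairing with a zero mode.** For independent parameters,

$$g_j=(L-V_j+\kappa_j^2)\chi_je^{-\kappa_j|z|}e_j(\epsilon).$$

When $\operatorname{Re}\kappa_j>0$, the term with $L$ drops out on pairing with $u\in Z$. Using $V_ju_j=0$, we get

$$\langle u,g_j\rangle=\kappa_jm_j(\kappa_j)\,u_j^\dagger e_j(\epsilon)+\int\chi_je^{-\kappa_j|z|}(u-u_j)^\dagger(\kappa_j^2-V_j)e_j(\epsilon)\,dz. \tag{A.2}$$

Here $m_j(\kappa)=\kappa\int\chi_je^{-\kappa|z|}dz$ extends to an entire function with $m_j(0)=1$. Both sides are analytic near $\kappa_j=0$, so Eq. (A.2) holds for all small $\kappa_j$.

Now impose $\kappa_j^2=k^2+\lambda_j(\epsilon)$. Then

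$$(\kappa_j^2-V_j)e_j(\epsilon)=(k^2-\epsilon\sigma)e_j(\epsilon),\qquad\langle u,Aw_c\rangle=\langle u,(k^2-\epsilon\sigma)w_c\rangle. \tag{A.3}$$

For $u\in Z_1$ and a magnon channel, $u_j^\dagger e_j(\epsilon)=O(\epsilon)$. Thus the functional $\langle u,\mathcal T\,\cdot\,\rangle$ has norm $O(\tau_a)$ for $u\in Z_a$. Combining this with Eq. (A.1) gives

$$D(u,v)=\langle u,\mathcal Tv\rangle+O(\tau_a\tau_b). \tag{A.4}$$

**Proof of (a)–(c).** If $v\in Z_0$, then $\mathcal Tv=(k^2-\epsilon\sigma)v$. If $u\in Z_0$, Eqs. (A.2) and (A.3) give

$$\langle u,\mathcal Ty\rangle=\langle u,(k^2-\epsilon\sigma)Ey\rangle. \tag{A.5}$$

For $v\in Z_b$ we have $|Ev-v|\lesssim\tau_be^{\beta|z|}$. These facts and Eq. (A.4) prove (a).

The first term of Eq. (A.2) is $\kappa_j\alpha_j(u)^*+O(\delta)$, and the other terms of $\langle u,\mathcal Tv\rangle$ are $O(\delta)$. This proves (c).

For $u,v\in Z_1$, only sound channels occur, and the error in that first term is $O(\ell^2)$. Since $u_j^\dagger\sigma e_j=0$ for a sound channel, the other terms sum to $-\epsilon P(u,v)+O(\ell^2)$. This proves (b).

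**Proof of (d).** For $v\in R$ we have $\sigma v\in Z^\perp$. Hence there is $\hat v\in\mathcal X'$ with $L\hat v=\sigma v$. Then $\mathcal T(v+\epsilon\hat v)=O(k^2+|\epsilon|h)$, and so

$$y(v)=v+\epsilon\hat v+O(k^2+|\epsilon|h).$$

Substitution into Eq. (A.5) gives (d).

Integration by parts gives $\Pi(u,v)=\int(\hat u'^\dagger\hat v'+\hat u^\dagger V\hat v)\,dz$. This energy form is nonnegative on $\mathcal X$, as follows from $L\ge0$ by inserting a slowly varying cutoff. If $\Pi(u,u)=0$, the Cauchy-Schwarz inequality forces $L\hat u=0$, hence $u=0$. Thus $\Pi>0$.

**Multiplicity.** Suppose that all $\operatorname{Re}\kappa_j>0$ at $\epsilon_*$, and that the order of the zero of $\det D$ exceeds $\dim\ker D$. Then some analytic family $w(\epsilon)$ with $w(\epsilon_*)\ne0$ satisfies $Aw=O((\epsilon-\epsilon_*)^2)$. Differentiation gives $A\,\partial_\epsilon w=\sigma w$ at $\epsilon_*$. Pairing with $w$ yields $P(w,w)=0$, contradicting Eq. (2.2). ∎

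## Appendix B. Proofs of the propositions in Sec. 6

### B.1. Proof of Proposition 6.1

Put $\varpi=(2+r)\log(2+r)$. Since $\varphi$ vanishes on a disc, the planar Hardy inequality gives $\|w/\varpi\|\lesssim\|w\|_{\mathcal H}$. Logarithmic cutoffs show that compactly supported functions are dense in $\mathcal H$.

By Eq. (6.1), the quadratic form of $L$ is

$$\mathcal L(w,w)=\int\Big[|\Gamma\nabla\varphi|^2+2\operatorname{Re}\big(\nabla\mathbf n^\dagger\!\cdot\Gamma\nabla\varphi-\mathbf n^\dagger\nabla\Gamma\cdot\nabla\varphi\big)+|\nabla\mathbf n|^2+\mathbf n^\dagger V\mathbf n\Big].$$

It extends to a bounded nonnegative form on $\mathcal H$ with kernel $Z$.

For large $r$ we have $\Gamma^\dagger\mathbf n=0$. The mixed term is then $O(r^{-1}|\mathbf n||\nabla\varphi|)$, and $\mathbf n^\dagger V\mathbf n\gtrsim|\mathbf n|^2$ by (V1) and (V2). On bounded sets the integrand is $|\nabla w|^2$ plus lower-order terms. Hence, for a large fixed $\rho$,

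$$\|w\|_{\mathcal H}^2\lesssim\mathcal L(w,w)+\|w\|^2_{L^2(r<\rho)}.$$

The embedding $\mathcal H\to L^2(r<\rho)$ is compact. It follows that $Z$ is finite-dimensional and that $\mathcal L$ is coercive on its complement

$$\mathcal H'=\Big\{w\in\mathcal H:\int_{r<\rho}u^\dagger w=0\ \text{ for all }u\in Z\Big\}.$$

For $u\in Z$ we have $L\mathbf n=2\nabla\Gamma\cdot\nabla\varphi+\Gamma\nabla^2\varphi$. Pair this with $\omega^2\mathbf n$, where $\omega$ is a bounded weight supported at large $r$. The last term drops out, leaving

$$\|\omega\mathbf n\|\lesssim\|\mathbf n\nabla\omega\|+\|r^{-1}\omega\nabla\varphi\| .$$

Take $\omega$ to be a fixed exterior cutoff times $\min(r,\rho')^{t+1}$, absorb the term $O(\omega/r)$ in $\nabla\omega$, and let $\rho'\to\infty$. This gives

$$r^t\nabla\varphi\in L^2\ \Longrightarrow\ r^{t+1}\mathbf n\in L^2\qquad(t=0,\tfrac12). \tag{B.1}$$

For any $w$, define $\mathbf j$ by

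$$\Gamma^\dagger\nabla w-(\nabla\Gamma^\dagger)w=\nabla\varphi-\mathbf j .$$

For large $r$,

$$\mathbf j=(1-\Gamma^\dagger\Gamma)\nabla\varphi+2(\nabla\Gamma^\dagger)\mathbf n,\qquad|\mathbf j|\lesssim r^{-2}|\nabla\varphi|+r^{-1}|\mathbf n|. \tag{B.2}$$

For $w=u\in Z$, the equations $Lu=0$ and $L\Gamma=0$ imply $\nabla^2\varphi=\nabla\cdot\mathbf j$. Equation (B.1) with $t=0$ gives $(1+r^2)\mathbf j\in L^2$.

Thus $\nabla\varphi$ is a combination of Riesz transforms of $\mathbf j$. These are bounded on $L^2(\mathbb R^2,|x|\,dx)$ [21], so $r^{1/2}\nabla\varphi\in L^2$. Equation (B.1) now gives $r^{3/2}\mathbf n\in L^2$.

Finally, the Fourier transform of $\mathbf j$ lies in $H^2(\mathbb R^2)$ and is Hölder continuous. Its value at the origin produces the dipole term of $\varphi$, with $\mathbf d=(2\pi)^{-1}\int\mathbf j$. After subtracting that value with a cutoff, the remainder divided by the modulus of the wavevector is square integrable. This proves the expansion of $\varphi$. ∎

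### B.2. Proof of Proposition 6.3

**Counting by an index.** The reciprocal frequencies form the nonzero spectrum of the bounded self-adjoint operator $(L+k^2)^{-1/2}\sigma(L+k^2)^{-1/2}$. The dimension of its spectral subspace above $1/\epsilon$ is the negative index of the form $A$ on $H^1$.

Put $\|w\|_k^2=\|w\|_{\mathcal H}^2+k^2\|w\|^2$. Since $\Gamma^\dagger\sigma\Gamma=0$,

$$|u^\dagger\sigma w|\lesssim|\mathbf n_u||w|+|u||\mathbf n_w|. \tag{B.3}$$

In particular $|P(w,w)|\lesssim k^{-1}\|w\|_k^2$. For small $c_0$ and $\epsilon\le c_0k$, we get $A(w,w)\gtrsim\|w\|_k^2$ on $H^1\cap\mathcal H'$.

**Trial functions.** Let $\chi$ be a smooth cutoff equal to one for $r\le1$ and zero for $r\ge2$, and put $\chi_k(x)=\chi(kx)$. Let $l$ be smooth, zero for $r\le\rho$, and equal to $\log r$ for $r\ge2\rho$. Put $\tilde\chi_k=\chi_k(1-l/\Lambda)$.

Define $u_k=\chi_ku$ for $u\in Z_1$ and $u_k=\tilde\chi_ku$ for $u\in\Theta$, and extend linearly. Since $u_k=u$ for $r<\rho$, these functions span a complement of $H^1\cap\mathcal H'$ in $H^1$.

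Let $D$ be the Schur complement of $A$ on this span. It has the same negative index as $A$, and

$$|D(u,u)-A(u_k,u_k)|\lesssim\mathcal R(u)^2,\qquad\mathcal R(u)=\sup_{w\in H^1}\frac{|A(u_k,w)|}{\|w\|_k}. \tag{B.4}$$

For a real cutoff $\chi$ and $u\in Z$ we will use

$$\begin{aligned}\mathcal L(\chi u,w)&=\int\nabla\chi\cdot(u^\dagger\nabla w-\nabla u^\dagger w)=\int u^\dagger(2\nabla\chi\cdot\nabla w+w\nabla^2\chi),\\ \mathcal L(\chi u,\chi u)&=\int|\nabla\chi|^2|u|^2.\end{aligned} \tag{B.5}$$

It suffices to estimate fixed vectors in $Z_0$, $\Phi$ and $\Theta$. Let $\mathcal A$ be the annulus $1/k<r<2/k$.

**Modes in $Z_0$ and $\Phi$.** By Proposition 6.1, $\|u_k\|^2=G(u,u)+o(1)$ on $Z_0$, and $\|u_k\|^2=\Lambda B(u,u)+o(\Lambda)$ on $\Phi$. In both cases,

$$\|u\|_{L^2(1/(k\Lambda^2)<r<2/k)}=o(\|u_k\|).$$

We estimate the three terms of $A(u_k,w)$.

- Equation (B.5) gives $|\mathcal L(u_k,w)|\lesssim k\|u\|_{L^2(\mathcal A)}\|w\|_k=o(k\|u_k\|)\|w\|_k$.
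- Split $k^2\langle u_k,w\rangle$ at $r=1/(k\Lambda^2)$. Hardy's inequality bounds the inner part by $O(k\|u_k\|/\Lambda)\|w\|_k$. The outer part is $o(k\|u_k\|)\|w\|_k$.
- Equation (B.3) and $\varpi\mathbf n_u\in L^2$ give $|P(u_k,w)|\lesssim\|u_k\|\|w\|_k$.

Consequently,

$$\mathcal R(u)\le\big(o(1)+C\epsilon/k\big)W(u,u)^{1/2}. \tag{B.6}$$

Equation (B.5) also gives $\mathcal L(u_k,u_k)=o(W(u,u))$. For $v\in\Phi$, the functions $v_k/\sqrt\Lambda$ tend weakly to zero in $L^2$, so the $Z_0$–$\Phi$ entries are negligible. Thus $\mathcal L+k^2G$, evaluated on the trial functions from $Z_1$, equals $W$ up to $o(1)W$.

**Modes in $\Theta$.** Let $u=\Gamma\varphi_\infty$. Direct integration gives

$$\|u_k\|=O\Big(\frac1{k\Lambda}\Big),\qquad\mathcal L(u_k,u_k)=\frac{2\pi|\varphi_\infty|^2}\Lambda+O(\Lambda^{-2}).$$

By Eq. (B.5),

$$\mathcal L(u_k,w)=\int\nabla\tilde\chi_k\cdot\varphi_\infty^\dagger(\nabla\varphi_w-\mathbf j_w).$$

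Since $|\nabla\tilde\chi_k|\lesssim1/(\Lambda r)$, Eq. (B.2) bounds the $\mathbf j_w$ term by $O(\Lambda^{-1})\|w\|_k$.

Integrate the other term by parts. The function $\nabla^2\tilde\chi_k$ is $O(\Lambda^{-1})$ on $\rho<r<2\rho$, is $O(k^2/\Lambda)$ on $\mathcal A$, and vanishes elsewhere. This gives the same bound. The terms $k^2G$ and $\epsilon P$ obey it too, by the estimate of $\|u_k\|$ and Eq. (B.3). Hence $\mathcal R(u)=O(\Lambda^{-1})$, and Eq. (B.6) holds on $\Theta$.

On $\mathcal A$ we have $|u_k|+k^{-1}|\nabla u_k|\lesssim\Lambda^{-1}$. For $v\in Z_1$, Eq. (B.5) therefore gives

$$|(\mathcal L+k^2G)(v_k,u_k)|\lesssim k\|v_k\|/\Lambda=o\big(\sqrt{W(v,v)W(u,u)}\big).$$

**The pairing.** By Eq. (B.3) and Proposition 6.1, the cutoffs change $P$ by $O(k^{3/2})$ on $Z_1\times Z_1$.

On $Z_1\times\Theta$ the integrand is $O(|\mathbf n|)$, and $|1-\chi_k\tilde\chi_k|\lesssim\log(2+r)/\Lambda$. The change there is $O(\Lambda^{-1})$. On $\Theta\times\Theta$ the integrand vanishes.

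After multiplication by $\epsilon\le c_0k$, all these changes are $o(1)W$. Combining the estimates with Eqs. (B.4) and (B.6) proves Eq. (6.2). ∎
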